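\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\PP}{\mathcal P}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}

\begin{document}
\title{\large\textbf{The Critical Transfer Rate in a Benthic-Drift Model\\ with Strong Allee Effect}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A river population with a drifting stage and a benthic stage subject to a strong Allee effect is considered. For a homogeneous river whose upstream and downstream loss coefficients satisfy $1\le b_d\le b_u+2$, a single critical rate of transfer from the benthos to the drift is shown to separate bistability from global extinction. This range of boundary conditions is exact: for every other pair $(b_u,b_d)$ there is a homogeneous river in which raising the transfer rate turns extinction into persistence. A global extinction conjecture of Wang and Shi is also proved, and the transfer rates that allow persistence at every flow speed are determined.
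\end{abstract}

\noindent\textbf{Keywords}: Reaction-diffusion-advection; benthic-drift; strong Allee effect; critical transfer rate; extinction

\section{Introduction}
Many stream organisms reproduce on the river bed and are carried by the current only while they are in the water column. Benthic-drift models describe such a life cycle by a reaction-diffusion-advection equation coupled to an equation without movement \cite{LLM,Pach}. For logistic growth the linearization at zero decides the outcome, and persistence is characterized by a net reproductive rate \cite{HJL}. Limiting profiles of steady states in a closed river were recently obtained in \cite{QNZ}. With a strong Allee effect the zero state is always stable, so persistence becomes a nonlinear question; see \cite{WSW} for a model with one compartment.

The benthic-drift model with a strong Allee effect was analyzed by Wang and Shi \cite{WS}. They identified the transfer rate $\mu$ from the benthos to the drift as the key parameter, and introduced three explicit numbers $\mu_3<\mu_2\le\mu_1$, recalled in \eqref{mus} below. For $\mu>\mu_1$ they proved global extinction under an additional compactness condition, which they conjectured to be unnecessary \cite[Corollary 4.2]{WS}. For $\mu<\mu_3$ they proved bistability \cite[Theorem 4.7]{WS}. For $\mu_3<\mu<\mu_2$ they obtained positive steady states in a closed river with slow flow \cite[Theorem 4.8]{WS}. As far as we know, the intermediate range has otherwise remained open.

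In linear models, faster dispersal generally lowers the growth rate \cite{Alt}. One may therefore expect that a single critical value of $\mu$ separates persistence from extinction. We determine the boundary conditions for which this is true. With $b_u$ and $b_d$ denoting the upstream and downstream loss coefficients, our results are as follows.
\begin{enumerate}
\item In a homogeneous river with $1\le b_d\le b_u+2$ there is a critical rate $\mu^*$. The system is bistable for $\mu\le\mu^*$, and all solutions decay exponentially for $\mu>\mu^*$ (Theorem \ref{main}). This covers the free-flow outlet $b_d=1$, with no restriction on diffusion, flow speed or river length.
\item For every other pair $(b_u,b_d)$ there is a homogeneous river in which persistence is lost and then regained as $\mu$ increases. Near a hostile outlet this occurs even for cubic growth. Homogeneity cannot be dropped from the first result either (Theorem \ref{fail}).
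\item The extinction conjecture of \cite{WS} holds in every river (Theorem \ref{ext}). The supremum of the rates that allow persistence at all flow speeds is found for every river with downstream loss and for every closed homogeneous river (Theorems \ref{pers} and \ref{closed}).
\end{enumerate}

We eliminate the benthic density by selecting a branch of its nullcline, a familiar step for reaction-diffusion-ODE systems \cite{ATW,MNT}. Comparison arguments like those in \cite{WS} then reduce the question to a scalar boundary value problem. Its nonlinearity may be discontinuous and is not monotone in $\mu$, since faster exchange harms dense sites but helps sparse ones. The main step is a comparison of phase plane arcs for different values of $\mu$, in the spirit of the time map method \cite{SW}.

Section 2 sets up the model and Section 3 gives the scalar reduction. The extinction, persistence and threshold theorems are proved in Section 4. Section 5 contains the counterexamples, and Section 6 some closing remarks.

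\section{Model}
The drift density $u$ and the benthic density $v$ in a river $[0,L]$ satisfy \cite{HJL,LLM,WS}
\begin{equation}\label{model}
\begin{cases}
u_t=du_{xx}-qu_x+\dfrac{A_b(x)}{A_d(x)}\mu v-(\sigma+m_1)u, & 0<x<L,\\[2mm]
v_t=vg(x,v)-(m_2+\mu)v+\dfrac{A_d(x)}{A_b(x)}\sigma u, & 0\le x\le L,\\[2mm]
du_x-qu=b_uqu, & x=0,\\
du_x-qu=-b_dqu, & x=L,
\end{cases}
\end{equation}
with continuous non-negative initial values. Here $d>0$ is the diffusion rate, $q\ge0$ is the flow speed, $\mu,\sigma>0$ are the transfer rates, $m_1,m_2\ge0$ are the mortalities, and $b_u,b_d\ge0$. The cross-sections $A_b,A_d$ are continuous and positive. On the growth rate we make the strong Allee effect assumptions of \cite{WS}, with continuity understood jointly in $(x,v)$:
\begin{enumerate}
\item[(g1)] $g$ and $g_v$ are continuous on $[0,L]\times[0,\infty)$.
\item[(g2)] There is $M>0$ such that $g(x,v)<0$ for $v\ge M$.
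\item[(g3)] For each $x$ there is $v_m(x)>0$ such that $g(x,\cdot)$ increases on $[0,v_m(x)]$, is non-increasing on $[v_m(x),\infty)$, and $g(x,0)<0<g(x,v_m(x))$.
\end{enumerate}
The river is \emph{homogeneous} if $g,A_b,A_d$ do not depend on $x$. Let $g_{max}$ and $g_{min}$ be the maximum and minimum of $g(x,v_m(x))$. We assume $m_2<g_{max}$ and write
\[
\gamma=g_{max}-m_2,\quad k=\sigma+m_1,\quad \al=q/d,\quad a=(1+b_u)\al,\quad b=(b_d-1)\al .
\]
The three numbers of \cite{WS} are
\begin{equation}\label{mus}
\mu_1=\frac{\gamma k}{m_1},\qquad \mu_2=\frac{(g_{min}-m_2)k}{m_1},\qquad \mu_3=g_{min}-m_2 .
\end{equation}

Taking $A_bv/A_d$ as the new benthic variable preserves (g1)--(g3), $g_{max}$ and $g_{min}$. So we may assume $A_b=A_d$. With $U=\sigma u/\mu$, system \eqref{model} becomes
\begin{equation}\label{sys}
U_t=dU_{xx}-qU_x-kU+\sigma v,\qquad v_t=\mu\,(U-\Phi(x,v)),
\end{equation}
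\begin{equation}\label{bc}
U_x=aU\ \text{ at }x=0,\qquad U_x=-bU\ \text{ at }x=L,
\end{equation}
where
\begin{equation}\label{Phi}
\Phi(x,v)=v\Big(1-\frac{g(x,v)-m_2}{\mu}\Big)\ge\Big(1-\frac\gamma\mu\Big)v .
\end{equation}
There are $\eta_0\in(0,M)$ and $c_0>0$ such that $g\le-c_0$ for $v\notin(\eta_0,M)$. With $\rho=\mu/(\mu+c_0)<1$, this gives
\begin{equation}\label{rho}
v\le\rho\,\Phi(x,v)\qquad\text{for } v\notin(\eta_0,M).
\end{equation}

Since $v$ does not diffuse, limits of solutions may have jumps. A \emph{steady state} is therefore a non-negative pair, with $U\in W^{2,\infty}(0,L)$ satisfying \eqref{bc} and $v$ bounded and Borel, which solves the first stationary equation almost everywhere and the second everywhere. With all other data fixed, we study the set
\[
\PP=\{\mu>0:\ \eqref{model}\text{ has a positive steady state}\}.
\]

\section{Basic properties of solutions}
Global existence is proved in \cite[Section 3.1]{WS}. System \eqref{sys} is cooperative, and we use its comparison principle freely, also for bounded Borel $v$.

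\subsection{The scalar problem}
For $y\in L^\infty(0,L)$ let $\K y$ be the solution of $-dU''+qU'+kU=\sigma y$ with \eqref{bc}. Since $a\ge\al\ge-b$, the function $e^{\al x}$ is a positive strict supersolution of this operator, and the maximum principle holds. Thus $\K e^{\al x}\le e^{\al x}$, and $\K y>0$ on $[0,L]$ if $y\ge0$ and $y\neq0$. For $s\ge0$ define
\[
V(x,s)=\max\{v\ge0:\Phi(x,v)\le s\},\qquad H(x,s)=\sigma V(x,s)-ks .
\]
Then $\Phi(x,V(x,s))=s$. The function $V$ is strictly increasing and right-continuous in $s$, and upper semicontinuous in $(\mu,x,s)$.

Put $\T U=\K V(\cdot,U)$. A \emph{lower solution} is a continuous $U\ge0$, $U\not\equiv0$, with $U\le\T U$. By the maximum principle, the last inequality holds if $U$ is piecewise $W^{2,\infty}$, $U'$ has only upward jumps, and
\begin{equation}\label{low}
dU''-qU'+H(x,U)\ge0\ \text{ a.e.},\qquad U'(0)\ge aU(0),\qquad U'(L)\le-bU(L).
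\end{equation}

\begin{lemma}\label{bound}
Every steady state satisfies $U,v\le Me^{\al x}$. If $U\not\equiv0$, then $\sup v>\eta_0$.
\end{lemma}
\begin{proof}
Let $C=\max e^{-\al x}U$. By \eqref{rho}, $v\le\max\{M,\rho C\}e^{\al x}$. Since $U=\K v$, we get $C\le\max\{M,\rho C\}$, so $C\le M$. If $v\le\eta_0$ everywhere, the same argument gives $C\le\rho C$.
\end{proof}

\begin{proposition}\label{basic}
\begin{enumerate}
\item There is a maximal steady state $(\bar U,\bar v)$. Solutions starting above it converge to it, uniformly in $U$ and pointwise in $v$. Solutions with small initial values tend to zero uniformly and exponentially.
\item $\mu\in\PP$ if and only if a lower solution exists. In that case $\bar U>0$, $\bar v=V(\cdot,\bar U)$, and every lower solution lies below $\bar U$.
\item If $\mu>\gamma$ and $\mu\notin\PP$, all solutions tend to zero uniformly and exponentially.
\item The set of $(\mu,\sigma)$ for which a positive steady state exists is relatively closed in $(\gamma,\infty)\times(0,\infty)$.
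\end{enumerate}
\end{proposition}
\begin{proof}
1. For $C\ge M$ the pair $Ce^{\al x}(1,1)$ is a supersolution of \eqref{sys}. The solution starting from it is non-increasing in $t$. It converges pointwise, and uniformly in $U$ by parabolic estimates, to a steady state. By Lemma \ref{bound} this limit dominates all steady states, so it does not depend on $C$. Comparison gives the convergence statement.

Next fix $\tau\in(\rho,1)$. By \eqref{rho}, $\eta_0e^{-\ep t}e^{\al(x-L)}(1,\tau)$ is a supersolution for small $\ep>0$. This gives the decay of small solutions.

2. If $U$ is a lower solution, then $(\T U,V(\cdot,U))$ is a stationary subsolution of \eqref{sys}. Taking $C$ large in part 1, we get $U\le\T U\le\bar U$ and $V(\cdot,U)\le\bar v$. Hence $\bar U=\K\bar v>0$ and $\bar v>0$. Conversely, let $\mu\in\PP$. Since $\bar v\le V(\cdot,\bar U)$, the function $\bar U$ is a lower solution, and the preceding argument gives $V(\cdot,\bar U)\le\bar v$.

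3. Here $\bar U\equiv0$, and $\bar v\equiv0$ by \eqref{Phi}. By Dini's theorem the monotone solutions in part 1 tend to zero uniformly. So every solution eventually becomes small.

4. Let $(U_j,v_j)$ be positive steady states for $(\mu_j,\sigma_j)\to(\mu,\sigma)$. By Lemma \ref{bound}, along a subsequence $U_j\to U$ in $C^1$ and $v_j\to v$ weakly$^*$ in $L^\infty$. Then $U=\K v$, and $v\le V(\cdot,U)$ a.e.\ by upper semicontinuity. Also $\max U\ge(1-\gamma/\mu)\eta_0>0$. Thus $U$ is a lower solution.
\end{proof}

In view of part 1, we call the system \emph{bistable} when $\mu\in\PP$. The conclusion of part 3 is called \emph{global extinction}.

\subsection{Dependence on the transfer rate}
Let the river be homogeneous and $\mu>\gamma$. Set
\[
\Psi(v)=\min_{w\ge v}\Phi(w),\qquad n(v)=v-\Psi(v),\qquad N(s)=V(s)-s .
\]
The function $\Psi$ is non-decreasing and locally Lipschitz, and
\begin{equation}\label{inv}
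v\le V(s)\iff\Psi(v)\le s,\qquad N=\frac{V\,(g(V)-m_2)}{\mu},\qquad H(s)=\sigma N(s)-m_1s .
\end{equation}
Let $\tilde\mu=\mu/(1+\delta)>\gamma$ with $\delta>0$, and mark the corresponding objects by a tilde. Then $\tilde\Phi(w)=\Phi(w)-\delta(w-\Phi(w))$. Evaluating this at a point $w\ge v$ where $\Phi(w)=\Psi(v)$ gives
\begin{equation}\label{conc}
\tilde\Psi(v)\le\Psi(v)-\delta n(v).
\end{equation}
As $\delta\to0$ we have $\tilde\Psi\to\Psi$ locally uniformly, and hence $\tilde V\to V$ in $L^1_{loc}[0,\infty)$ by \eqref{inv}.

\section{Persistence/Extinction Dynamics}
\subsection{Extinction}
Let $\kappa$ be the principal eigenvalue of $-d\partial_{xx}+q\partial_x$ with \eqref{bc}, and let $\phi>0$ be its eigenfunction. Using $e^{\xi\al x}$ as a positive supersolution, we obtain
\begin{equation}\label{kappa}
\kappa\ge\xi(1-\xi)q^2/d\qquad\text{whenever }\max\{0,1-b_d\}\le\xi\le1 .
\end{equation}
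The conjecture stated after \cite[Corollary 4.2]{WS} follows from a linear comparison.

\begin{theorem}\label{ext}
If $\mu(m_1+\kappa)>\gamma(k+\kappa)$, then global extinction holds. In particular it holds if $\mu>\mu_1$. If $b_d>0$, it holds for each $\mu>\gamma$ once $q$ is large.
\end{theorem}
\begin{proof}
The hypothesis says that $(k+\kappa)(1-\gamma/\mu)>\sigma$. Choose $\tau>0$ with $\sigma\tau<k+\kappa$ and $\tau(1-\gamma/\mu)>1$. By \eqref{Phi}, $Ce^{-\ep t}\phi(x)(1,\tau)$ is a supersolution for small $\ep>0$ and every $C>0$. The last two statements follow from \eqref{kappa}.
\end{proof}

\subsection{Persistence}
\begin{theorem}\label{pers}
In every river, $(0,\gamma)\subset\PP$. In a homogeneous river, $\mu\in\PP$ whenever $\mu(1-\min\K1)\le\gamma$.
\end{theorem}
\begin{proof}
If $\mu<\gamma$, then $V(x,0)>0$ on an interval. So $\T0>0$, and $\T0$ is a lower solution because $\T$ is monotone. In the homogeneous case put $U=v_m\K1$. Then $U\ge v_m(1-\gamma/\mu)=\Phi(v_m)$, so $V(U)\ge v_m$ and $\T U\ge U$.
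\end{proof}

This replaces $g_{min}$ by $g_{max}$ in the persistence condition $\mu<\mu_3$ of \cite{WS}. By Theorem \ref{ext}, $\gamma$ is the best bound independent of $q$ when $b_d>0$. For a homogeneous river with $q=0$ we have $\kappa=0$ and $\K1=\sigma/k$, so the two theorems give $\PP=\{\mu>0:\mu m_1\le\gamma k\}$.

In a closed river the best bound is larger than $\gamma$.

\begin{theorem}\label{closed}
Let the river be homogeneous and $b_u=b_d=0$. Let $\mu_c$ be the supremum of the $\mu>\gamma$ such that
\begin{equation}\label{crit}
\frac1w\int_0^w\ln\frac{\Psi(v)}{v}\,dv\le\ln\frac\sigma k\qquad\text{for some }w>0 .
\end{equation}
Then $\gamma<\mu_c\le\infty$. If $\mu\le\mu_c$, the system is bistable for all $d,q,L$. If $\mu>\mu_c$, then for fixed $d,L$ global extinction holds for all large $q$.
\end{theorem}
\begin{proof}
On $[0,v_m]$ we have $\Psi\le v_m(1-\gamma/\mu)$, so \eqref{crit} holds for $\mu$ near $\gamma$. By \eqref{conc} and Bernoulli's inequality, $\tilde\Psi/v\le(\Psi/v)^{1+\delta}$. Since $\sigma\le k$, condition \eqref{crit} holds on all of $(\gamma,\mu_c)$.

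For $\mu>\gamma$ the function $R(s)=H(s)/s$ is bounded. Let $\Gamma(s)=\int_0^sR$. By \eqref{inv} and Fubini's theorem,
\[
\Gamma(s)=\max_{w>0}\Big\{\sigma\int_0^w\ln\frac{s}{\Psi(v)}\,dv-ks\Big\}\qquad(s>0).
\]
For fixed $w$ the expression in braces is largest at $s=\sigma w/k$, where it equals $\sigma\int_0^w\ln(\sigma v/(k\Psi))\,dv$. So \eqref{crit} holds if and only if $\Gamma(s)\ge0$ for some $s>0$.

Suppose that it holds. If $q=0$, any constant $s>0$ with $H(s)\ge0$ is a lower solution. If $q>0$, choose $U_1>0$ such that $D=\Gamma(U_1)-\Gamma\ge0$ on $[0,U_1]$. Solve
\[
U'=\sqrt{\al^2U^2+2UD(U)/d},\qquad U(L)=U_1
\]
backwards, and extend $U$ by zero if it reaches zero. Then $\al U\le U'\le\al U+D(U)/q$, with equality at $L$, and
\[
dU''-qU'+H(U)=q\al U+D(U)-qU'\ge0\qquad\text{where }U>0 .
\]
So \eqref{low} holds. Theorem \ref{pers} covers $\mu\le\gamma$, and Proposition \ref{basic}(4) covers $\mu=\mu_c$.

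Now let $\mu>\mu_c$, and suppose that $U=\bar U>0$ along a sequence $q\to\infty$. The flux $J=qU-dU'$ satisfies $J'=H(U)$ and $J(0)=J(L)=0$. Hence $\|J\|_\infty\le\|R\|_\infty\|U\|_1$. From
\[
U(x)=U(L)e^{-\al(L-x)}+\frac1d\int_x^Le^{-\al(y-x)}J(y)\,dy
\]
we get $\|U-U(L)e^{-\al(L-x)}\|_1\le L\|R\|_\infty\|U\|_1/q$. Therefore $W(y)=U(L-y/\al)/U(L)$, extended by zero, tends to $e^{-y}$ in $L^1(0,\infty)$. Pass to a subsequence along which it converges a.e.\ and $U(L)\to\ell\in[0,\infty]$.

By \eqref{rho}, the values $R(0)=R(\infty)=-\sigma(1-\rho)$ make $R$ upper semicontinuous on $[0,\infty]$. Since $\int_0^LH(U)\,dx=0$, Fatou's lemma gives
\[
0=\lim\int_0^\infty R(U(L)W)\,W\,dy\le\int_0^\infty R(\ell e^{-y})e^{-y}\,dy .
\]
The right side equals $\Gamma(\ell)/\ell$ or $-\sigma(1-\rho)$. Both are negative, a contradiction.
\end{proof}

\subsection{The critical transfer rate}
We now state the main result.

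\begin{theorem}\label{main}
Suppose that the river is homogeneous, $q>0$ and $1\le b_d\le b_u+2$. Then $\PP=(0,\mu^*]$ for some $\mu^*\in(\gamma,\infty)$. More precisely:
\begin{enumerate}
\item The system is bistable for $0<\mu\le\mu^*$, and global extinction holds for $\mu>\mu^*$.
\item The number $\mu^*$ is non-decreasing in $\sigma$, and
\begin{equation}\label{est}
\frac{\gamma}{1-\min\K1}\le\mu^*\le\gamma+\frac{\gamma\sigma}{m_1+\kappa}\le\gamma+\frac{\gamma\sigma}{m_1+q^2/(4d)} .
\end{equation}
\item For $\gamma<\mu<\mu^*$ there are at least two positive steady states.
\end{enumerate}
\end{theorem}

By \eqref{est}, $\mu^*$ lies strictly between $\mu_3=\gamma$ and $\mu_1$. It tends to $\mu_1$ as $q\to0$ and to $\mu_3$ as $q\to\infty$.

The hypotheses of the theorem remain in force for the rest of this section. They give $a>0$ and $0\le b\le a$. We first describe the maximal steady state in the phase plane.

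\begin{lemma}\label{shape}
Let $\mu\in\PP$ and $\mu>\gamma$. There are numbers $0<U_0<U_2\le U_1$ with $H(U_1)\ge0$, and continuous functions $P$ on $[U_0,U_1]$ and $Q$ on $[U_2,U_1]$, positive except at $U_1$, such that
\begin{gather}
Y(s):=\frac d2P(s)^2=\int_s^{U_1}(H-qP),\qquad \frac d2Q(s)^2=\int_s^{U_1}(H+qQ),\label{arcs}\\
P(U_0)=aU_0,\qquad P(s)\le as,\qquad Q(U_2)=bU_2,\label{ends}\\
\int_{U_0}^{U_1}\frac{ds}{P}+\int_{U_2}^{U_1}\frac{ds}{Q}\le L .\label{len}
\end{gather}
\end{lemma}
\begin{proof}
Let $U=\bar U$, so that $dU''-qU'+H(U)=0$ and $U'(0)>0\ge U'(L)$. Let $x_1$ be the first zero of $U'$, and put $U_1=U(x_1)$. Since $d(e^{-\al x}U')'=-e^{-\al x}H(U)$, we have $H(U_1)\ge H(U_1-)\ge0$.

Let $x_2$ be the last point where $U\ge U_1$. Suppose that $U<U_1$ somewhere in $(x_1,x_2)$, and replace $U$ by $U_1$ on a component of $\{U<U_1\}\cap(x_1,x_2)$. The derivative of the new function has only upward jumps, and \eqref{low} holds. Indeed, if the component ends at $L$, then $0\le U'(L)=-bU_1$. This contradicts Proposition \ref{basic}(2).

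Hence $w=U-U_1\ge0$ on $[x_1,x_2]$. As $H(s)+ks$ increases, $dw''-qw'-kw\le-H(U_1)\le0$ there. Since $w(x_1)=w'(x_1)=0$, variation of constants gives $w\le0$. Thus $U=U_1$ and $U'=0$ on $[x_1,x_2]$.

Let $x_0$ be the last point of $[0,x_1]$ where $U'=aU$. Put $U_0=U(x_0)$, and define $P$ by $U'=P(U)$ on $[x_0,x_1]$. Let $x_3$ be the first point of $[x_2,L]$ where $U'=-bU$, and put $U_2=U(x_3)$. On $(x_2,x_3]$ we have $U<U_1$ and $-U'\le bU$. As long as $U\ge U_0$,
\[
\frac d2U'(x)^2=\int_{U(x)}^{U_1}H+q\int_{x_2}^xU'^2>Y(U(x)),
\]
so $-U'>P(U)$. Since $P(U_0)=aU_0\ge bU_0$, the level $U_0$ is not reached on $[x_2,x_3]$. Therefore $U_2>U_0$, and $U'=-Q(U)$ defines $Q$. The left side of \eqref{len} equals $(x_1-x_0)+(x_3-x_2)$.
\end{proof}

\begin{lemma}\label{key}
Let $\mu\in\PP$ and $\mu>\gamma$. Either \textup{(i)} replace $\mu$ by $\mu/(1+\delta)$, or \textup{(ii)} replace $\sigma$ by $(1+\delta)\sigma$. For all small $\delta>0$, the new problem has a positive solution $\tilde U\in W^{2,\infty}$ of \eqref{low} with $\tilde U'(0)>a\tilde U(0)$.
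\end{lemma}
\begin{proof}
Tildes refer to the new problem. We keep the top level $U_1$ and show that both arcs can be made steeper.

\emph{Step 1. The function $\tilde H-H$ changes sign at most once on $(0,U_1]$.}
We claim that $\tilde H\ge H$ where $N\ge0$, strictly where $N>0$, and that $\tilde H\le H$ where $\tilde N<0$. In case (ii) this is clear, because $\tilde N=N$ and $\tilde H-H=\delta\sigma N$. In case (i) we have $\tilde H-H=\sigma(\tilde V-V)$, and the claim follows from
\[
\tilde\Phi(V(s))=s-\delta N(s),\qquad \Phi(\tilde V(s))=s+\frac{\delta}{1+\delta}\tilde N(s).
\]
If $N<0\le\tilde N$, then $\tilde H>H$ trivially. So $\tilde H\ge H$ wherever $\tilde N\ge0$.

By \eqref{inv} and (g3), the sets $\{s>0:N\ge0\}$ and $\{s>0:\tilde N\ge0\}$ are intervals. Both contain $U_1$, since $H(U_1)\ge0$ gives $N(U_1)\ge0$ and then $\tilde H(U_1)\ge0$. Thus on $(0,U_1]$ the function $\tilde H-H$ is first non-positive and then non-negative.

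\emph{Step 2. The new rising arc.}
By Carath\'eodory's existence theorem there is a solution on $[U_0,U_1]$ of
\[
\tilde Y(s)=\int_s^{U_1}(\tilde H-q\tilde P),\qquad \tilde P=\sqrt{2\tilde Y_+/d}.
\]
Put $Z=\tilde Y-Y$. Let $\beta=q(\tilde P-P)/Z$ where $Z\ne0$, and $\beta=\al/P$ elsewhere. Then $0\le\beta\le2\al/P$, which is integrable by \eqref{len}, and $Z'=\beta Z-(\tilde H-H)$. With $\omega_\delta(s)=\exp(-\int_{U_0}^s\beta)$ we obtain
\begin{equation}\label{Z}
\omega_\delta(s)Z(s)=\int_s^{U_1}\omega_\delta\,(\tilde H-H).
\end{equation}
Hence $|Z|\le\int_{U_0}^{U_1}|\tilde H-H|\to0$ as $\delta\to0$. So $\beta\to\al/P$ on $[U_0,U_1)$, and by dominated convergence
\[
\omega_\delta\to\omega\ \text{ uniformly},\qquad \omega(s)=\exp\Big(-\int_{U_0}^s\frac{\al}{P}\Big).
\]
Since $\sigma N\ge H=qP-Y'$ and $\omega'Y=-q\omega P/2$, integration by parts gives
\begin{equation}\label{poh}
\sigma\int_{U_0}^{U_1}\omega N\ge Y(U_0)+\frac q2\int_{U_0}^{U_1}\omega P>\frac d2a^2U_0^2 .
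\end{equation}

\emph{Step 3. There is $\theta\ge0$ such that $U_*=U_0+\delta\theta$ satisfies}
\begin{equation}\label{hit}
\tilde P(U_*)>aU_*\qquad\text{for all small }\delta>0 .
\end{equation}
In case (ii) take $\theta=0$. Then $Z(U_0)>0$ by \eqref{Z} and \eqref{poh}. In case (i) with $N(U_0)\ge0$ take $\theta=0$ again. Here $N\ge0$ on $[U_0,U_1]$, and $N>0$ on a set of positive measure by \eqref{poh}. So $Z(U_0)>0$ by Step 1.

It remains to treat case (i) with $\nu:=-N(U_0)>0$. Put
\[
v_0=V(U_0)=U_0-\nu,\qquad v_1=V(U_1-),\qquad \theta=\min\{\nu,U_0/2\},
\]
and let $\Omega(t)=\int_0^t\omega_\delta\mathbf 1_{[U_*,U_1]}$. By \eqref{Z}, \eqref{inv} and Fubini's theorem,
\[
\omega_\delta(U_*)Z(U_*)=\sigma\int_0^\infty\big[\Omega(\Psi(v))-\Omega(\tilde\Psi(v))\big]\,dv .
\]
We bound the integrand in three ranges.
\begin{itemize}
\item For $v>v_1$ we have $\Psi(v)\ge U_1$, so it is non-negative.
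\item For $v\le v_0$, \eqref{conc} and $\Psi(v_0)=U_0$ give $\tilde\Psi(v)\le\tilde\Psi(v_0)\le U_0+\delta\nu$. So it is at least $-\delta(\nu-\theta)$.
\item For $v_0<v<v_1$ we have $U_0<\Psi(v)<U_1$. By \eqref{conc} it is at least $\Omega(\Psi)-\Omega(\Psi-\delta n)$. After division by $\delta$, this converges boundedly to $\omega(\Psi)n$.
\end{itemize}
Since $\omega_\delta(U_*)\to1$, it follows that
\begin{equation}\label{dini}
\liminf_{\delta\to0}\frac{Z(U_*)}{\delta}\ge\sigma\int_{v_0}^{v_1}\omega(\Psi)\,n\,dv-\sigma v_0(\nu-\theta).
\end{equation}
Insert $1=\Psi'+n'$ in the integral. In the first term substitute $s=\Psi(v)$, noting that $v=V(\Psi(v))$ outside the intervals on which $\Psi$ is constant. In the second term integrate by parts, noting that $\omega\circ\Psi$ is non-increasing and $n(v_0)=-\nu$. This gives
\begin{equation}\label{parts}
\int_{v_0}^{v_1}\omega(\Psi)\,n\,dv\ge\int_{U_0}^{U_1}\omega N-\frac{\nu^2}{2}.
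\end{equation}
The right derivative of $Y$ at $U_0$ is $qP(U_0)-H(U_0)\ge\sigma\nu$. Combining this with \eqref{poh}, \eqref{dini} and \eqref{parts}, we find
\[
\liminf_{\delta\to0}\frac{\tilde Y(U_*)-\frac d2a^2U_*^2}{\delta}
>\frac d2a^2U_0(U_0-2\theta)+\sigma\Big[\theta\nu-\frac{\nu^2}{2}-v_0(\nu-\theta)\Big].
\]
The first term on the right is non-negative. The bracket equals $\nu^2/2$ if $\theta=\nu$, and $v_0^2/2$ if $\theta=U_0/2$. This proves \eqref{hit}.

\emph{Step 4. Construction of $\tilde U$.}
Take $\delta$ so small that also $U_*<U_2$. By \eqref{hit} and \eqref{ends}, $Z(U_*)>0$. By Step 1, the right side of \eqref{Z} is first non-decreasing and then non-increasing in $s$, and it vanishes at $U_1$. Hence $Z\ge0$ on $[U_*,U_1]$. On this interval, therefore,
\[
\tilde P\ge P,\qquad \int_s^{U_1}(\tilde H-H)=Z(s)+\int_s^{U_1}\beta Z\ge0 .
\]
So the formula $\frac d2\tilde Q(s)^2=\int_s^{U_1}(\tilde H+qQ)$ defines a function $\tilde Q\ge Q$ on $[U_2,U_1]$.

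Let $\tilde U$ rise from $U_*$ to $U_1$ with $\tilde U'=\tilde P(\tilde U)$, then stay at $U_1$, and then fall to $U_2$ with $\tilde U'=-\tilde Q(\tilde U)$. By \eqref{len} the rising and falling pieces have total length at most $L$. We choose the constant piece so that the whole length is $L$. Then $\tilde U\in W^{2,\infty}$. On the three pieces, $d\tilde U''-q\tilde U'+\tilde H(\tilde U)$ equals $0$, $\tilde H(U_1)$ and $q(\tilde Q-Q)(\tilde U)$, respectively, and these are non-negative. The boundary inequalities follow from \eqref{hit} and \eqref{ends}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
1 and 2. Let $\mu^*=\sup\PP$. Since $a>0$ and $b\ge0$, we have $0<\K1<1$. Theorems \ref{ext} and \ref{pers}, with $\xi=1/2$ in \eqref{kappa}, give \eqref{est} and $(0,\gamma]\subset\PP$. By Proposition \ref{basic}(4), $\mu^*\in\PP$.

Suppose that some $\mu'\in(\gamma,\mu^*)$ is not in $\PP$. Then the closed set $\PP\cap[\mu',\mu^*]$ has a least element larger than $\mu'$, which contradicts Lemma \ref{key}(i). Thus $\PP=(0,\mu^*]$, and the dynamics follow from Proposition \ref{basic}. In the same way, Lemma \ref{key}(ii) shows that a rate $\mu>\gamma$ in $\PP$ stays in $\PP$ when $\sigma$ is increased.

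3. Let $\gamma<\mu<\mu^*$. Lemma \ref{key}(i), applied at $\mu^*$, shows that some rate in $(\mu,\mu^*)$ stays in $\PP$ when $b_u$ is slightly increased. Part 1 applies to this larger $b_u$ and gives a positive maximal steady state at $\mu$. Call its first component $\underline U$. For the original problem $\underline U'(0)>a\underline U(0)$, so $\underline U<\T\underline U\le\bar U$ on $[0,L]$.

Let $V_j(s)=j\int_1^{1+1/j}V(ts)\,dt$. This function is continuous and strictly increasing, and $V(s)\le V_j(s)\le V(s+s/j)$. The map $\T_jU=\K V_j(U)$ is compact and strongly increasing on the positive cone of $C[0,L]$. By \eqref{rho} there are constants $0<\ep<\underline U<C$ such that, for large $j$,
\[
\T_j0=0,\qquad \T_j\ep<\ep,\qquad \T_j\underline U>\underline U,\qquad \T_jC<C .
\]
Amann's three solutions theorem \cite[Theorem 14.2]{Am} states that under these conditions there is a fixed point $0\le U_j\le C$ with $U_j\not\le\ep$ and $U_j\not\ge\underline U$. A subsequence converges in $C^1$ to $U=\K v$, where $V(U-)\le v\le V(U)$ a.e. Since $\max U\ge\ep$ and $\min(U-\underline U)\le0$, we have $U>0$ and $U\ne\bar U$.

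It remains to show that $\{U=c\}$ is null for each of the countably many jump points $c$ of $V$, for then $(U,V(U))$ is a steady state. Otherwise $U'=0$ and $\sigma v=kc$ a.e.\ on $\{U=c\}$, so $H(c-)\le0\le H(c)$. As $H(s)+ks$ increases,
\[
E:=\frac d2U'^2+\int_c^UH+k(U-c)^2\ge\frac d2U'^2+\frac k2(U-c)^2 .
\]
We have $v=V(U)$ at almost every point where $U'\ne0$. Hence $E'=qU'^2+2k(U-c)U'$, and $|E'|$ is bounded by a constant times $E$. Since $E$ vanishes somewhere, $U\equiv c$. This contradicts $U'(0)=aU(0)>0$.
\end{proof}

\section{Rivers without a critical transfer rate}
We say that \emph{persistence returns} if there are $\gamma<\mu'<\mu''$ with $\mu'\notin\PP$ and $\mu''\in\PP$. The system is then bistable for small $\mu$, globally extinct at $\mu'$, and bistable again at $\mu''$.

\begin{theorem}\label{fail}
In each of the following cases there are a smooth $g$ satisfying (g1)--(g3) and positive $d,L,\sigma,m_1,m_2$ for which persistence returns.
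\begin{enumerate}
\item The pair $(b_u,b_d)$ is arbitrary subject to $b_d>b_u+2$ or $b_d<1$, the river is homogeneous, and $q=1$.
\item The value $b_u$ is arbitrary, $b_d$ is sufficiently large, the river is homogeneous with $g(v)=(r-v)(v-h)$ for suitable $0<h<r$, and $q>0$ is suitably chosen.
\item The river is heterogeneous and $q=0$, so that $b_u,b_d$ play no role.
\end{enumerate}
\end{theorem}

The examples come from the limit of fast exchange between the two zones. Fix $d,q,L,b_u,b_d$. Let $g^*$ be locally bounded and the pointwise limit of functions $g_1>g_2>\cdots$ satisfying (g1)--(g3). Call $\la>0$ \emph{admissible} if there is a positive $U\in W^{2,\infty}(0,L)$ with
\begin{equation}\label{loc}
dU''-qU'+\la Ug^*(x,U)\ge0\ \text{ a.e.},\qquad U'(0)\ge aU(0),\qquad U'(L)\le-bU(L).
\end{equation}

\begin{lemma}\label{transfer}
Suppose that $\la_1<\la_2$, that $\la_1$ is admissible, and that $\la_2$ is not. Then persistence returns for some $g=g_j$ and some positive $\sigma,m_1,m_2$.
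\end{lemma}
\begin{proof}
Take $g=g_j$, $m_1=m_2=1/\sigma$ and $\mu=\sigma/\la$. Then $H=\la V(g_j(x,V)-m_2)-m_1s$ and $V\le\max\{M,s\}$. For fixed $j$ and $\sigma\to\infty$, we get $V\to s$ and $H\to\la sg_j(x,s)$ locally uniformly. Since $g_j>g_{j+1}\ge g^*$, a solution of \eqref{loc} with $\la=\la_1$ satisfies \eqref{low} for large $\sigma$. So we can choose $\sigma_j\to\infty$ with $\sigma_j/\la_1\in\PP$. It suffices to show that $\sigma_j/\la_2\notin\PP$ for large $j$.

Otherwise there are positive steady states $(U_j,v_j)$ along a subsequence. The constants $M,\eta_0$ of $g_1$ serve for all $g_j$. By Lemma \ref{bound}, the pairs $(U_j,v_j)$ are uniformly bounded, $U_j/v_j\to1$ uniformly, and $\liminf\max U_j\ge\eta_0$. Moreover
\[
dU_j''-qU_j'+c_jU_j=0,\qquad c_j=\la_2g_j(x,v_j)+o(1),
\]
with $c_j$ uniformly bounded. Along a further subsequence $U_j\to U\not\equiv0$ in $C^1$ and $c_j\to c$ weakly$^*$. For each $i$ we have $c\le\la_2g_i(x,U)$, so $c\le\la_2g^*(x,U)$. The limit $U\ge0$ solves a linear equation with \eqref{bc}. Any zero would be a double zero, so $U>0$. Thus $\la_2$ is admissible, a contradiction.
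\end{proof}

\begin{proof}[Proof of Theorem \ref{fail}]
1. Take $d=q=1$, so that $a=1+b_u$ and $b=b_d-1$. With $w=\ln U$, $p=w'$ and $G(w)=g^*(e^w)$, problem \eqref{loc} reads
\begin{equation}\label{ric}
p'\ge p-p^2-\la G(w),\qquad p(0)\ge a,\qquad p(L)\le-b .
\end{equation}
Our functions $G$ are upper semicontinuous unimodal step functions, positive somewhere and negative near $\pm\infty$. For any such $G$, the function $g^*$ is a strictly decreasing limit of smooth functions satisfying (g1)--(g3). Below, $\ep>0$ is small and is chosen last.

\emph{The case $b_d>b_u+2$, that is, $b>a$.} Fix $\eta\in(1+1/b,1+1/a)$ and put
\[
\la_1=\frac{a^2+a}{\eta},\qquad \la_2=\frac{b^2+b}{\eta},\qquad
G=\begin{cases}1/(2\ep)&\text{on }[0,\ep],\\-\eta&\text{elsewhere.}\end{cases}
\]
Then $a^2<\la_1<\la_2<b^2$. Fix $a_1\in(a,\sqrt{\la_1})$. On $[0,4\ep/a_1]$ let $w=a_1x-a_1^2x^2/(4\ep)$. This function takes values in $[0,\ep]$, and it satisfies the differential inequality for $\la_1$ once $(\la_1-a_1^2)/(2\ep)\ge1/4$. It ends with $w=0$ and $p=-a_1$. Continue with equality, so that $\zeta=-p$ solves $\zeta'=\zeta^2+\zeta-a^2-a$. Then $\zeta$ reaches $b$ at a finite point, which we take as $L$. Thus $\la_1$ is admissible.

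Suppose that $\la_2$ is admissible. There is an interval on which $\zeta=-p$ passes from $0$ to $b$ within $[0,b]$. On it $w$ is monotone and
\[
\zeta'\le\zeta^2+\zeta+\la_2G(w)\le\la_2\Big(\eta+\frac1{2\ep}\Big)\mathbf 1_{[0,\ep]}(w).
\]
Multiplying by $\zeta=-w'$ and integrating gives $b^2\le\la_2(1+2\eta\ep)$. This is false for small $\ep$.

\emph{The case $b_d<1$.} Put $B=-b\in(0,a]$. Fix $a^2-B^2<\la_1<\la_2<a^2$ and $\eta=4a^2/\la_1$. Let $p_i$ solve
\[
p_i'=p_i-p_i^2+\la_i\eta,\qquad p_i(0)=a .
\]
Then $a<p_1<p_2$ for $x>0$. Fix $T>0$ with $p_1(T)^2<B^2+\la_1$. Put $\ell=\int_0^Tp_1$, and define $T_2<T$ by $\int_0^{T_2}p_2=\ell$. Let
\[
G=-\eta\ \text{ on }[-\ell,0),\qquad G=\frac1{2\ep}\ \text{ on }[0,\ep],\qquad G=-\frac1\ep\ \text{ elsewhere.}
\]
Start from $w(0)=-\ell$ and take $p=p_1$ on $[0,T]$. Continue with $p'=-(p_1(T)^2-B^2)/(2\ep)$ until $p=B$, at which point $w=\ep$. Take this point as $L$, so $L>T$. For small $\ep$ this solves \eqref{ric} with $\la=\la_1$.

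Suppose that \eqref{ric} has a solution with $\la=\la_2$. Wherever $0\le p\le2a$,
\begin{equation}\label{drop}
p'\ge-\la_2(\eta+G(w)).
\end{equation}
Put $c=\sqrt{(a^2-\la_2)/2}$. On an interval where $0\le p\le2a$, the quantity $p^2$ can therefore drop by at most $\la_2(1+2\eta\ep)\le a^2-c^2$. Since $p(0)\ge a\ge p(L)$, it follows that $c\le p<2a$ on $[0,L]$.

So $w$ increases, and the set $\{0\le w\le\ep\}$ has length at most $\ep/c$. By \eqref{drop}, the intervals $\{w<-\ell\}$ and $\{w>\ep\}$ have length $O(\ep)$, and $p\ge a$ as long as $w<0$. Comparison with $p_2$ then shows that $\{-\ell\le w<0\}$ has length at most $T_2$. Hence $L\le T_2+O(\ep)<T$, a contradiction. Lemma \ref{transfer} completes both cases.

2. Take $d=1$, $\la_1=1$, $g^*(s)=(1-s)(s-h)$, and $g_j=g^*+\ep_j$ with small $\ep_j\downarrow0$. Each $g_j$ has the stated form. Put $f(s)=sg^*(s)$ and
\[
W(s)=\int_s^{U_1}f,\qquad X(s)=W(s)+q\int_s^{U_1}\sqrt{2W_+}.
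\]
For $h\in[\frac12,\frac35]$, $U_1\in[\frac56,1]$ and $s\in[\frac23,U_1]$, we have $W(s)\le(1-s)^2$ and $f(s)\ge\frac2{45}(1-s)$. Also $W(\frac23)$ has a positive lower bound. So we can fix $q>0$ such that, for all these $h,U_1,s$,
\[
q\sqrt{W(s)}\le f(s)/2,\qquad \sqrt{W(2/3)}\ge a .
\]
For $(h,U_1)=(\frac12,1)$ we have $W=s^2(1-s)^2/4$, so $X>0$ on $[0,\frac23]$. Fix nearby values $h>\frac12$ and $U_1<1$ with the same property. Then $X>0$ on $[0,U_1)$.

Let $b>0$. Let $U$ rise from $\frac23$ to $U_1$ with $U'=\sqrt{W(U)}$, and then fall with $U'=-\sqrt{2X(U)}$ until $U'=-bU$. This happens at a positive level, because $X(0)>0$. The total length $L$ is finite, because $f(U_1)>0$. On the two pieces, $U''-qU'+f(U)$ equals $f/2-q\sqrt W$ and $q(\sqrt{2X}-\sqrt{2W_+})$. Both are non-negative, so $\la_1$ is admissible.

Since $\int_0^1f<0$, we can fix $\la_2>1$ such that $S=2q+\sqrt{\la_2}$ satisfies $qS+\la_2\int_0^1f<0$. Suppose that $U$ solves \eqref{loc} with $\la=\la_2$. Let $(y,L]$ be the maximal interval on which $\zeta=-U'>0$. Then $\zeta(y)=0$ and $f(U(y))\ge0$, so $h\le U(y)\le1$. Multiplying $\zeta'\le q\zeta+\la_2f(U)$ by $\zeta$ and integrating gives
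\[
\frac12\zeta(x)^2\le q\max_{[y,L]}\zeta+\la_2\int_{U(x)}^1f .
\]
The integral is at most $\frac12$, so $\zeta\le S$ and $U(L)\le S/b$. Taking $x=L$ gives $0\le qS+\la_2\int_{U(L)}^1f$. This is false for large $b$, and Lemma \ref{transfer} applies.

3. Start from the example in part 1 with $b_u=b_d=0$. The substitution $U(x)=e^xW(y)$, $y=1-e^{-x}$, turns \eqref{loc} into
\[
W_{yy}+\la W(1-y)^{-2}g^*\Big(\frac{W}{1-y}\Big)\ge0,\qquad W_y(0)\ge0\ge W_y(1-e^{-L}).
\]
This is \eqref{loc} with $q=0$ and a heterogeneous growth rate. The functions $(1-y)^{-2}g_j(v/(1-y))$ satisfy (g1)--(g3), so Lemma \ref{transfer} applies again.
\end{proof}

\section{Conclusion}
By Theorems \ref{main} and \ref{fail}, every homogeneous river with flow and loss coefficients $(b_u,b_d)$ has a critical transfer rate if and only if $1\le b_d\le b_u+2$. In that range the three regions of the $(\mu,\sigma)$ plane considered in \cite{WS} reduce to two, separated by the graph of a non-decreasing function. Outside it, a population that dies out at one transfer rate may survive at a higher one.

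These results decide whether persistence is possible, and they describe the solutions with small or large initial values. They do not settle the separate question, raised in \cite{WS}, of whether every orbit converges in the bistable regime when compactness fails.

\end{document}
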